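\documentclass[aps,prl,reprint,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\ve}{\varepsilon}
\newcommand{\ep}{\varepsilon_\mathrm{p}}
\newcommand{\Nc}{N_\mathrm{c}}
\newcommand{\Ng}{N_\mathrm{g}}
\newcommand{\Qcr}{Q_\mathrm{cr}}
\newcommand{\Eq}[1]{Eq.\,(\ref{#1})}
\newcommand{\Eqs}[1]{Eqs.\,(\ref{#1})}

\begin{document}

\title{From Kinetic Instability of the Entire Magnon Gas\\ to a High-Yield Bose-Einstein Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kinetic instability converts two pumped magnons into a bottom magnon and a high-frequency one. It is the most efficient known route to a magnon Bose-Einstein condensate, although this single step cannot deliver more than half of the injected magnons. We analyze the four-magnon kinetic equation near the bottom of the dipole-exchange spectrum, with uniformly populated isofrequency surfaces and with all direct and inverse collisions retained. We prove that every frequency distribution of the gas amplifies the condensate, with at least one eighth of the gain of a monochromatic gas of the same density and energy. As a result, the condensate collects a fraction of at least $1-2(\Qcr/Q)^{2/3}$ of the magnons, where $Q/\Qcr$ is the injection rate in units of the instability threshold. We also derive an upper bound on the yield of a local Kolmogorov-Zakharov cascade. The advantage of the instability in condensate density grows at least as the inverse fourth power of the cascade step.
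\end{abstract}

\maketitle

Gases of bosonic quasiparticles can undergo Bose-Einstein condensation (BEC) when pumping makes up for their losses, as is known for polaritons \cite{Kasprzak}, photons \cite{Klaers}, and magnons \cite{Demokritov}. In yttrium iron garnet (YIG) the magnon condensate exists at room temperature and carries a supercurrent \cite{Bozhko}. Its density is set by the way in which parametrically injected magnons reach the minimum $\omega_\mathrm{min}$ of the spectrum. They can descend in many steps, forming a Kolmogorov-Zakharov (KZ) cascade \cite{ZLF}, or in one step through the kinetic instability (KI) \cite{Lavrinenko,Melkov}. Kreil \emph{et al.} \cite{Kreil} found that KI makes the condensate about ten times denser and strengthens the supercurrent; their model took this factor from the measurement. L'vov \emph{et al.} \cite{Lvov} then described the stationary nonlinear stage of KI. More recently, KI was enhanced by the choice of the pumping geometry \cite{Kuhn}, and a pulse applied under KI conditions was seen to replenish an existing condensate \cite{Kuhn2}. In the theories of Refs.\,\cite{Lavrinenko,Kreil,Lvov,Kuhn} the instability is driven by the parametric magnons.

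In this Letter, we prove within the kinetic model specified below that the dipolar anisotropy of the spectrum allows \emph{all} gaseous magnons to drive the instability. This gives an explicit lower bound on the condensate density, which exceeds the largest density that the one-step process can provide at the same injection rate. Together with an upper bound for the cascade, it turns the comparison made in Ref.\,\cite{Kreil} into an inequality. The work is entirely analytical.

We count frequencies from the bottom, $\ve=\omega-\omega_\mathrm{min}$. Pumping at $\omega_\mathrm{p}$ injects magnons with $\ep=\omega_\mathrm{p}/2-\omega_\mathrm{min}$ at a rate $Q$, fixed by the absorbed power. As in Refs.\,\cite{Bozhko,Kreil}, all magnons have the same relaxation frequency $\gamma$. The conventional KI is the process
\begin{equation}\label{KI}
\ep+\ep\ \Leftrightarrow\ 0+2\ep\,.
\end{equation}
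Through it, $N_\mathrm{p}$ parametric magnons give the bottom state a gain $AN_\mathrm{p}^2$. The threshold number and the injection rate needed to maintain it are
\begin{equation}\label{thr}
N_\mathrm{cr}=\sqrt{\gamma/A}\,,\qquad \Qcr=\gamma N_\mathrm{cr}\,.
\end{equation}
Let $\Nc$ and $\Ng$ be the numbers of condensed and gaseous magnons, with the parametric ones counted in the gas. We put $N=\Nc+\Ng$ and call $\eta=\Nc/N$ the yield. In a stationary state $\Nc=\eta Q/\gamma$. Since the process (\ref{KI}) creates one ``top'' magnon for each bottom magnon, it is limited to $\eta\le1/2$, whatever the mechanism of its saturation.

Our model is the classical kinetic equation \cite{ZLF} with injection, damping, and the collision integral
\begin{align}\label{St}
\mathrm{St}_{\mathbf q}=W\!\int&\big[n_1n_2(n_{\mathbf q}+n_3)-n_{\mathbf q}n_3(n_1+n_2)\big]\nonumber\\
&\times\delta(\ve_1+\ve_2-\ve_{\mathbf q}-\ve_3)\,d\mathbf q_1d\mathbf q_2\,,
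\end{align}
where $\mathbf q_3=\mathbf q_1+\mathbf q_2-\mathbf q$. The thermal population is neglected in comparison with the pumped one. We make two further approximations.

The first is to use the bottom part of the bulk spectrum $\omega^2=(\omega_H+Dq^2)(\omega_H+Dq^2+\omega_M\sin^2\Theta)$, where $\Theta$ is the angle between $\mathbf q$ and the bias field \cite{Gurevich}. For $\ve\ll\omega_H,\omega_M$ it becomes
\begin{equation}\label{disp}
\ve(\mathbf q)=Dq_\parallel^2+\frac{\omega_M}{2}\,\frac{q_\perp^2}{q_\parallel^2}\,.
\end{equation}
In a thick film the two minima $\pm\mathbf q_\mathrm{min}$ merge on this scale into $\mathbf q=0$, and $\Nc$ is their total population. The waves travel almost along the field. Their leading interaction is then the local dipolar energy $2\pi(\delta M_\parallel)^2$, so that $W$ is a constant.

The second is the ergodic approximation \cite{Luiten}: the gas populates each isofrequency surface uniformly, as it does under efficient elastic scattering. It is described by the distribution $d\mu=\rho(\ve)n(\ve)\,d\ve$, where $\rho\propto\ve^{3/2}$ is the density of states of the spectrum (\ref{disp}). Its number and energy are $\Ng=\int d\mu$ and $E=\int\ve\,d\mu$. The function $n(\ve,t)$ is not assumed to be thermal, stationary, or of KZ form.

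Substituting $n_{\mathbf q}=\Nc\delta(\mathbf q)+n(\ve)$ into \Eq{St}, as in Ref.\,\cite{Semikoz}, we obtain
\begin{subequations}\label{bal}
\begin{align}
\dot N_\mathrm{c}&\ge(G-\gamma)\Nc\,,\label{bala}\\
\dot N&=Q-\gamma N\,,\qquad \dot E\le\ep Q-\gamma E\,.\label{balb}
\end{align}
\end{subequations}
The inequalities leave room for a cascade flux into the condensate and for an energy flux to infinity. The net gain, which collects the collision terms proportional to $\Nc$, is
\begin{align}\label{G}
G=W\!\iint S(x,y)\big\{&n(x)n(y)\nonumber\\
&-n(x+y)[n(x)+n(y)]\big\}\,dx\,dy\,,
\end{align}
with the resonant phase volume
\begin{align}\label{S}
S(x,y)=\int&\delta[\ve(\mathbf q_1)-x]\,\delta[\ve(\mathbf q_2)-y]\nonumber\\
&\times\delta[\ve(\mathbf q_1+\mathbf q_2)-x-y]\,d\mathbf q_1d\mathbf q_2\,.
\end{align}
Our statements about KI apply to any solution obeying \Eqs{bal} for which $N$ and $E$ are finite and the terms of \Eq{G} converge separately. Collisions among gaseous magnons enter only through their conservation laws, so they may be arbitrarily strong.

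The negative terms in \Eq{G} describe magnons knocked out of the condensate by the gas. Taking $x+y$ as an integration variable in them, we find
\begin{subequations}\label{gg}
\begin{align}
G&=\iint g(x,y)\,d\mu(x)\,d\mu(y)\,,\\
g(x,y)&=W\,\frac{S(x,y)-S(x,y-x)}{\rho(x)\rho(y)}\,,\quad x\le y\,,
\end{align}
\end{subequations}
with $g(y,x)=g(x,y)$. We will see that $S$ is continuous and $S(x,0)=0$. A narrow parametric line therefore gives $G=AN_\mathrm{p}^2$ with $A=g(\ep,\ep)$, in agreement with \Eq{thr}.

This pairing of gain and loss terms is borrowed from the theory of isotropic Bose gases \cite{EV,KV,ST}. For a parabolic spectrum in three dimensions, $S$ is constant and $g$ vanishes for $x\ne y$. The condensate is then fed through the singular part of the distribution at $\ve\to0$ \cite{Spohn,KV,Costa}. Dipole-exchange magnons behave differently. \emph{For the spectrum (\ref{disp}) and all $0<x\le y$,}
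\begin{equation}\label{key}
g(x,y)\ \ge\ 0.195\,A\ep\,x^{1/2}y^{-3/2}\,.
\end{equation}
We first draw the consequences of this inequality and then prove it.

Consider the top magnons. The negative part of $g(\ep,2\ep)$ is the inverse of the process (\ref{KI}), which on its own would saturate the instability. The positive part is the process $\ep+2\ep\Rightarrow0+3\ep$, which is of the same order in the occupation numbers. According to \Eq{key}, the second one always prevails. More generally, $G\ge AN_\mathrm{p}^2$ in the presence of any secondary magnons, so that $N_\mathrm{p}\le N_\mathrm{cr}$ in every stationary state with a condensate.

To estimate the gain of an arbitrary gas, we introduce
\begin{equation*}
\langle\mu,\nu\rangle=\iint\frac{\sqrt{xy}}{\max(x,y)^2}\,d\mu(x)\,d\nu(y)\,.
\end{equation*}
This form is positive semidefinite, because $\max(x,y)^{-2}=2\int_0^\infty\theta(s-x)\theta(s-y)s^{-3}ds$, where $\theta$ is the step function. Take $d\nu=(3+5y/R)\,dy/8$ on $0<y<3R/5$. Integration of the kernel with $d\nu(y)$ gives $1-x/R$ for $x\le3R/5$. For larger $x$ it gives $\frac25(3R/5x)^{3/2}$, a convex function lying above its tangent $1-x/R$. One more integration gives $\langle\nu,\nu\rangle=9R/40$. By the Cauchy-Schwarz inequality,
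\begin{equation*}
\Ng-E/R\le\langle\mu,\nu\rangle\le\sqrt{9R\,\langle\mu,\mu\rangle/40}\,.
\end{equation*}
The choice $R=3E/\Ng$ yields $\langle\mu,\mu\rangle\ge\frac{160}{243}\Ng^3/E$. Since $0.195\cdot\frac{160}{243}>\frac18$, \Eq{key} implies
\begin{equation}\label{gain}
G\ \ge\ \frac{A\ep}{8}\,\frac{\Ng^3}{E}\,.
\end{equation}
A monochromatic gas has exactly $G=A\ep\Ng^3/E$, because $g(x,x)\propto1/x$. Thus \Eq{gain} is optimal up to the constant, and no redistribution of the gas over frequencies can reduce the KI gain by more than a factor of eight.

Now let $Q$ be constant and $\Nc(0)>0$, however small. By \Eqs{balb}, $N\to Q/\gamma$ and $\limsup E\le\ep Q/\gamma$. Equations (\ref{bala}) and (\ref{gain}) then give, as $t\to\infty$,
\begin{equation*}
\frac{d\ln\eta}{dt}\ge\gamma\Big[\frac{Q^2}{8\Qcr^2}(1-\eta)^3-1\Big]-o(1)\,,
\end{equation*}
uniformly in $\eta$. Fix any $\eta_1>0$ for which the bracket is positive. At late times $\eta$ grows at least exponentially whenever $\eta\le\eta_1$. It therefore passes $\eta_1$ and cannot return. We arrive at our main result:
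\begin{equation}\label{main}
\liminf_{t\to\infty}\Nc(t)\ \ge\ \frac{Q}{\gamma}\Big[1-2\Big(\frac{\Qcr}{Q}\Big)^{2/3}\Big]\,.
\end{equation}
The limit $\eta=1/2$ of the one-step process is exceeded for all $Q>8\Qcr$. At $Q=27\Qcr$ the yield is at least $7/9$, and at large $Q$ it tends to unity, which no transfer mechanism can surpass.

The amplification also outlasts the pumping. If $E\le\ep N$ at the end of a pulse, as \Eqs{balb} ensure for a gas created by that pulse, then during the free decay
\begin{equation}\label{free}
\dot\eta\ge\tfrac18AN^2\,\eta(1-\eta)^3\,.
\end{equation}
This remains true after the parametric line has disappeared.

Next, we consider the cascade acting alone. For any dispersion law, the symmetries of the collision integral allow one to write the stationary ergodic kinetic equation as
\begin{align}\label{weak}
\gamma\Big[&\Nc\varphi(0)+\!\int\!\varphi\,d\mu\Big]-Q\varphi(\ep)\nonumber\\
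&=\iiint\Lambda\,(\varphi_3+\varphi_4-\varphi_1-\varphi_2)\,d\mu_1d\mu_2d\mu_3\,.
\end{align}
Here $\varphi$ is a test function, $\varphi_j=\varphi(\ve_j)$, $\ve_4=\ve_1+\ve_2-\ve_3$, and $\Lambda(\ve_1,\ve_2,\ve_3)\ge0$ is the collision kernel. In this normalization the process (\ref{KI}) would have $\Lambda=A$. By a cascade with step $\ell$ we mean any kernel with two properties. It vanishes unless the four frequencies lie within a factor $e^\ell$ of one another. It also obeys $\Lambda\le\kappa\ep/\max_j\ve_j$ with some constant $\kappa$, which is the scaling implied by Eqs.\,(\ref{St}) and (\ref{disp}). The condensate is then fed only by the flux through $\ve=0$.

Take $\varphi=(s-\ve)_+$, where $a_+=\max(a,0)$. The left side of \Eq{weak} is at least $Q[\eta s-(s-\ep)_+]$. The bracket on the right vanishes unless $s$ lies between the extreme frequencies, in which case all four belong to the interval $(se^{-\ell},se^{\ell})$. Let $\mu_s$ be the number of magnons in this interval. By convexity, the bracket is positive only when $\ve_3$ lies outside the segment between $\ve_1$ and $\ve_2$, which holds for at most two thirds of the triples. Its value never exceeds half the spread of the frequencies, and hence $\frac12\ell\max_j\ve_j$. Therefore
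\begin{equation*}
\tfrac13\kappa\ep\ell\,\mu_s^3\ \ge\ Q\,[\eta s-(s-\ep)_+]\,.
\end{equation*}
We take the cube root and integrate with $ds/s$ over $0<s<\ep/(1-\eta)$. Since $\int_0^\infty\mu_s\,ds/s=2\ell\Ng$, this gives
\begin{subequations}\label{casc}
\begin{align}
1-\eta&\ge\Big(\frac{3A}{8\kappa\ell^4}\Big)^{1/3}\Big(\frac{\Qcr}{Q}\Big)^{2/3}J(\eta)\,,\\
J(\eta)&=3\eta^{1/3}+\int_{1-\eta}^1(1-u)^{1/3}\,\frac{du}{u}\,.
\end{align}
\end{subequations}

The first term of $J$ is the population needed to carry magnons downward. It implies $\eta\le\frac{8}{81}(\kappa/A)\ell^4(Q/\Qcr)^2$. Comparing this with \Eq{main}, we find for stationary states at the same $Q\ge8\Qcr$
\begin{equation}\label{ratio}
\frac{\Nc^\mathrm{KI}}{\Nc^\mathrm{KZ}}\ \ge\ \frac{5A}{\kappa\ell^4}\Big(\frac{\Qcr}{Q}\Big)^2 .
\end{equation}
For example, at $\kappa=A$ and $Q=8\Qcr$ the ratio exceeds 20 for $\ell\le1/4$. The supercurrent is proportional to $\Nc$ and to the phase gradient \cite{Bozhko}, so the same bound holds for supercurrents driven by equal gradients.

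The second term of $J$ is the population needed to carry energy upward. As $(1-u)^{1/3}\ge1-u$, we have $J\ge\ln[1/(1-\eta)]$. For any fixed $\ell$ and $\kappa$, the cascade thus leaves in the gas a fraction of order at least $(\Qcr/Q)^{2/3}\ln(Q/\Qcr)$ at large $Q$. Equation (\ref{main}) contains no logarithm. Hence, at sufficiently strong pumping, KI gives a denser condensate than any given cascade, even one with wide steps.

It remains to prove \Eq{key}. We rescale $\mathbf q$ to $(z,\mathbf k)$ so that $\ve=z^2+|\mathbf k|^2/z^2$. Under $z\to\lambda z$, $\mathbf k\to\lambda^2\mathbf k$ the frequency is multiplied by $\lambda^2$. It follows that $S$ is homogeneous of degree two, and we write
\begin{equation*}
S(x,y)=\frac{\pi^2}{16}\,x^2f(K)\,,\qquad K=\frac{2(x+y)}{x}\ge2\,.
\end{equation*}
In view of \Eqs{gg} and $\rho\propto\ve^{3/2}$, it suffices to show that
\begin{equation}\label{claim}
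f(K+2)-f(K)\ge0.39\,,\qquad f(4)<2\,.
\end{equation}

Set $x=1$ and $\mathbf q_3=\mathbf q_1+\mathbf q_2$, so that $(\ve_1,\ve_2,\ve_3)=(1,\frac K2-1,\frac K2)$. At fixed $z_j$, the delta functions in \Eq{S} impose $|\mathbf k_j|^2=R_j\equiv z_j^2(\ve_j-z_j^2)$. Integration over $\mathbf k_1$ and $\mathbf k_2$ gives $\pi(z_1z_2z_3)^2/\sqrt\Delta$, with
\begin{equation*}
\Delta=4R_1R_2-(R_3-R_1-R_2)^2,
\end{equation*}
in the region where $\Delta>0$ and all $R_j>0$.

The second condition follows from the first. Indeed, $\Delta>0$ means that the $R_j$ have a common sign and that the numbers $|R_j|^{1/2}$ form a triangle. Suppose the sign is negative, and label the waves so that $|z_a|=|z_b|+|z_c|$. Since $\ve_a\le\ve_b+\ve_c$, the quantity $z_a^2-\ve_a$ exceeds both $z_b^2-\ve_b$ and $z_c^2-\ve_c$. Then $|R_a|^{1/2}>|R_b|^{1/2}+|R_c|^{1/2}$, a contradiction.

We now substitute $z_1^2=\sigma$, $z_2=(m-1)z_1/2$, $z_3=(m+1)z_1/2$, and abbreviate $h=\sqrt{m^2+3}$ and $v=2K-h^2$. Expansion of $\Delta$ gives
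\begin{subequations}\label{par}
\begin{align}
\Delta&=\tfrac14\sigma^2(m^2-1)^2h^2\,[r^2-(\sigma-\sigma_0)^2]\,,\\
\sigma_0&=\frac{1}{m^2-1}\Big[K\,\frac{m^2+1}{h^2}+\frac{m-3}{2}\Big],\label{parb}\\
r^2&=\frac{B}{2(m^2-1)h^4}\,,\\
B&=(2K-m-1)h^2-2K^2\nonumber\\
&=\tfrac12[(m-1)^2h^2-v^2]\,.
\end{align}
\end{subequations}
With both signs of $z_1$ counted, $dz_1dz_2=d\sigma\,dm/2$. Put $\sigma=\sigma_0+r\cos\chi$ and denote the average over $0<\chi<\pi$ by a bar. Then
\begin{equation}\label{f}
f(K)=\int_{r^2>0}w\,dm\,,\qquad w=\frac{|m^2-1|}{h}\;\overline{\sigma_+^2}\,.
\end{equation}
Here $\sigma\le1$, because $R_1\ge0$. Large $|m|$ do not contribute: $B<0$ as $m\to+\infty$, while $\sigma_0\simeq1/(2m)<0$ and $r=O(|m|^{-3/2})$ as $m\to-\infty$. Hence $f$ is finite and continuous. Also $f(2)=0$, since $R_2<0$ at $K=2$.

To locate the zeros of $B$, put $m=(\tau^2-3)/(2\tau)$ and $\tilde h=(\tau^2+3)/(2\tau)=\pm h$. The equation $B=0$ reads $v=(m-1)\tilde h$, or
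\begin{equation*}
P(\tau)\equiv(\tau-1)(\tau^2+3)-4K\tau=0\,.
\end{equation*}
For $K>2$ we have $P(3)<0$, $P(0)<0$, and $P(-1)>0$. The roots therefore obey $\tau_1>3$, $-1<\tau_2<0$, and $\tau_3<-1$. They correspond to $m_3<1<m_1<m_2$, where the last inequality holds because $v>0$ at $m_1$ and $v<0$ at $m_2$. The domain in \Eq{f} has an \emph{inner} part, $\max(m_3,-1)<m<1$, and an \emph{outer} part, made of $m<\min(m_3,-1)$ and $m_1<m<m_2$. As $K$ grows, $f$ changes through the motion of the three zeros and through the change of $w$ in the two parts.

We begin with the motion of the zeros. At each of them $r=0$ and
\begin{equation*}
4K\sigma_0=\tau^2-\tau+2=4K-1+3/\tau>0\,.
\end{equation*}
Taking into account on which side the domain lies, each zero adds $-(m^2-1)\sigma_0^2\,\tilde h^{-1}dm/dK$ to $df/dK$. We have $dm/\tilde h=d\tau/\tau$ and $d\tau/dK=4\tau/P'(\tau)$, so the sum is
\begin{equation}\label{bdry}
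-\sum_{j=1}^3\frac{(\tau_j^2-10+9\tau_j^{-2})(4K-1+3/\tau_j)^2}{16K^2\,P'(\tau_j)}=\frac4K-1\,.
\end{equation}
To check the last step, let $s_n=\sum_j\tau_j^n/P'(\tau_j)$ and $b=4K-3$. Lagrange interpolation gives $s_2=1$ and $s_1=s_0=0$. The relation $3s_n=s_{n+3}-s_{n+2}-bs_{n+1}$ then gives $s_{-1}=1/3$, $s_{-2}=-b/9$, $s_{-3}=(b^2-3)/27$, and $s_{-4}=(9+6b-b^3)/81$. Expanding the numerator in powers of $\tau_j$ and inserting these values yields $16K(K-4)$.

In the inner part, $\sigma\le1$ can be improved for $0<m<1$. With $\mathbf u_j=\mathbf k_j/z_j$, momentum conservation reads $(1+m)\mathbf u_3=2\mathbf u_1-(1-m)\mathbf u_2$. The Cauchy-Schwarz inequality gives $|\mathbf u_3|^2-|\mathbf u_2|^2\le|\mathbf u_1|^2/m$. Energy conservation makes the left side equal to $1-m\sigma$, and $|\mathbf u_1|^2=1-\sigma$. Thus $\sigma\le1/(1+m)$.

At fixed $|m|<1$, the function $B$ is concave in $K$ and equals $(1-m)^3>0$ at $K=2$. A point that has entered the inner part therefore stays in it, and its $w$ can drop by no more than $\sup_Kw$. Since $h\ge\sqrt3$, the total loss over any interval of $K$ is at most
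\begin{equation}\label{inner}
\frac1{\sqrt3}\Big[\int_{-1}^0(1-m^2)\,dm+\int_0^1\frac{1-m}{1+m}\,dm\Big]<0.61\,.
\end{equation}

In the outer part, let $\zeta=\overline{\theta(\sigma)\sin^2\chi}\le1/2$. Integration by parts shows that $\overline{\sigma_+\cos\chi}=r\zeta$, and differentiation of $w$ gives
\begin{equation}\label{dw}
w'\equiv\frac{\partial w}{\partial K}=\frac{2(m^2+1)}{h^3}\,\overline{\sigma_+}-\frac{v\zeta}{h^5}\,.
\end{equation}

For $m<-1$ this is nonnegative. Indeed, $\overline{\sigma_+}\ge\max(r,2\sigma_0)\,\zeta$, so it is enough that $r$ or $2\sigma_0$ be at least $r_*=v/[2(m^2+1)h^2]$. From $B\ge0$ we get $r_*\le1/4$. If $r<r_*$, \Eqs{par} give $v>(|m|+1)(m^2+1)/|m|$. Inserting $K=(v+h^2)/2$ into \Eq{parb}, we then obtain $\sigma_0>1-(|m|+1)/(2|m|h^2)\ge3/4$, as required.

For $m>1$ we rewrite \Eq{parb} as
\begin{equation*}
\sigma_0=\frac1{2(m+1)}+\frac1{h^2}+\frac{(K-2)(m^2+1)}{(m^2-1)h^2}\,.
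\end{equation*}
Using $\overline{\sigma_+}\ge\sigma_0$, $v\le2(K-2)$, $(m^2+1)^2\ge(m^2-1)h^2$, and $mh\le h^2-3/2$, we find
\begin{equation}\label{single}
w'\ge\frac2{h^3}+(K-2)\frac{2h^2-1}{h^5}\ge2(K-1)\frac m{h^4}\,.
\end{equation}
For $K\le3$ this is at least $4(K-2)m/h^4$.

For $K\ge3$ we reach the same bound by pairing each $m\in(m_1,m_2)$ with $-m$. The latter lies in the outer part, because $B(-m)=B(m)+2mh^2>0$. From \Eq{parb},
\begin{equation*}
h^2[\sigma_0(m)+\sigma_0(-m)]=2K-3+\frac{4K-12}{m^2-1}\,.
\end{equation*}
Moreover, $B(m)>0$ implies $h^2>K^2/(K-1)>K+1$, so that $v<K-1$. Consequently,
\begin{align*}
h^5[w'(m)+w'(-m)]&\ge(4K-6)h^2-12-(K-1)\\
&\ge4(K-2)(h^2-\tfrac32)+7(K-3)\\
&\ge4(K-2)\,mh\,.
\end{align*}

We integrate $4(K-2)m/h^4$ from $m_1$ to $m_2$, using $h^{-2}=(2K-m-1)/(2K^2)$ at both ends, and add \Eq{bdry}. The zeros and the outer part together increase $f$ at a rate of at least
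\begin{equation}\label{rate}
F(K)=\frac4K-1+\frac{(K-2)(m_2-m_1)}{K^2}\,.
\end{equation}

This rate is never below $1/2$. For $K\le8/3$ the first two terms suffice. For $K\ge8/3$ we have $m_1<0.3K+0.6$, since at this point
\begin{equation*}
B=0.153K^3-1.532K^2+5.136K-5.376\,,
\end{equation*}
which is positive at $K=8/3$ and has a positive derivative everywhere. For $8/3\le K\le11/4$ we have $B(3)=24K-48-2K^2>0$. Then $m_2-m_1>3/2$ and $F>\frac5{11}+\frac{16}{121}>\frac12$. For $K\ge11/4$ we have $B(2K-2)=2K^2-8K+7>0$. Then $m_2-m_1>1.7K-2.6$ and
\begin{equation*}
F>0.7-\frac2K+\frac{5.2}{K^2}\ge0.7-\frac1{5.2}>\frac12\,.
\end{equation*}
Integrating over an interval of length two and subtracting the loss (\ref{inner}) proves the first inequality in \Eq{claim}.

Finally, let $K=4$, where $m_{1,2}=4\mp\sqrt5$. On $(m_1,m_2)$ the variable $\alpha=2/(m+1)$ covers an interval of length $1/\sqrt5$, and $p=\alpha(1-\alpha)$ lies between $1/5$ and $1/4$. With $\overline{\sigma_+^2}\le\sigma_0^2+r^2/2$ we get
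\begin{equation*}
w\,\Big|\frac{dm}{d\alpha}\Big|\le\frac{2+3p+7p^2}{8p(1-p)^{5/2}}<3.28\,.
\end{equation*}
The middle expression is convex in $p$, so only its end values need to be checked. This interval thus contributes less than $1.47$.

The regions $m<-1$ and $|m|<1$ contribute equally, since $x=y$ and they are exchanged by $\mathbf q_1\leftrightarrow\mathbf q_2$. For $|m|<1$,
\begin{equation*}
\sigma_0=\frac{1-4m-m^2}{2(1-m)h^2}\le\frac13\,,
\end{equation*}
which is equivalent to $3(1+m)^2+2m^2(1-m)\ge0$. The average $\overline{\sigma_+^2}$ does not decrease when $r$ is raised to its upper bound $1-\sigma_0$, nor when $\sigma_0$ is then raised to $1/3$. It is therefore at most $\overline{(1+2\cos\chi)^2}/9=1/3$. Each of the two regions contributes at most $4/(9\sqrt3)<0.26$. Hence $f(4)<1.99$, which completes the proof of Eqs.\,(\ref{claim}) and (\ref{key}).

The inequalities above are exact within the model, but their application to a sample has limits. In a film of thickness $d$, \Eq{disp} holds for $(\pi/d)\sqrt{2D\omega_M}\ll\ve\ll\omega_M/2$. For the 5.6\,$\mu$m film of Ref.\,\cite{Kreil}, the two scales are about 0.07\,GHz and 2.5\,GHz. The secondary magnons must also fit into this window, which points to the high-field end of the second KI area of that work, or to thicker samples. The model does not cover the first KI area, where only part of the isofrequency surface is pumped, and we do not claim to derive the measured factor of ten. Weak nonlinearity requires roughly $Q/\Qcr\ll(\ep/\gamma)^{1/2}$, a few tens in YIG. The kinetic equation also determines only the population of the lowest state, and leaves its phase coherence and spatial stability open. Within these limits, light scattering can test the mechanism through a line at $\omega_\mathrm{min}+3\ep$ and through a bottom population that exceeds that of all other pumped magnons together.

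In summary, near the bottom of the dipole-exchange spectrum the stimulated scattering into the condensate outweighs the scattering out of it for every pair of gas frequencies. Kinetic instability is therefore a property of the whole gas, and the magnons discarded by the one-step process go on feeding the condensate. The yield exceeds one half above eight times the threshold injection rate and approaches unity according to \Eq{main}, whereas a local cascade is restricted by \Eqs{casc}. The argument rests on the growth of the resonant phase volume with frequency, which can be examined in the same way for other quasiparticles.

\end{document}
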